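\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{Definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{Remark}{Remark}[section]
\numberwithin{equation}{section}

\def\R{\mathbb{R}}
\def\e{\varepsilon}

\begin{document}

\title[Pointwise Bounds for Euler Flows]
{Pointwise Bounds for Spherically Symmetric Euler Flows Including the Origin and for Nozzle Flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the isentropic Euler equations with spherical symmetry in the whole space, for $1<\gamma<3$ and large data. Such flows can implode at the center, and the global solutions known for general data are controlled only in integral norms. For bounded data with finite mass and a mild decay at infinity, we construct global weak solutions whose velocity and sound speed are at most $C/\sqrt{y}$ for all time, where $y$ is the mass enclosed by the sphere through the point. Blow-up is therefore confined to the innermost particle of the gas. The proof uses vanishing viscosity and compensated compactness, and rests on an invariant region for Riemann invariants rescaled by the primitives of the mass and the energy. The same device gives global entropy solutions, bounded on every finite time interval, in a nozzle with straight ends, with no smallness condition on the nozzle or the data.
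\end{abstract}

\maketitle

\section{Introduction}\label{S1}

The global existence of spherically symmetric gas flows is a classical problem of fluid mechanics (cf. Guderley \cite{Gud} in 1942 and Courant-Friedrichs \cite{CF} in 1948), which arises in the study of blast waves, stellar collapse and inertial confinement. For an isentropic gas in $\R^d$, $d\ge2$, the density $\rho$ and the radial velocity $u$ are functions of $x=|\mathbf x|$ and $t$, and they solve
\begin{equation}\label{E}
\begin{cases}
(A\rho)_t+(A\rho u)_x=0,\\
(A\rho u)_t+\big(A(\rho u^2+p)\big)_x=A'p,
\end{cases}
\qquad p=\frac{\rho^\gamma}{\gamma},
\end{equation}
with $A(x)=x^{d-1}$. For a general function $A>0$, the same system describes flow in a nozzle of cross-section $A$. We assume throughout that $1<\gamma<3$, and we put $\theta=(\gamma-1)/2$.

When $A$ is constant, invariant regions and compensated compactness give bounded entropy solutions for all bounded data (DiPerna \cite{DiP}, Ding-Chen-Luo \cite{DCL}, Lions-Perthame-Souganidis \cite{LPS}). The geometric terms in \eqref{E} destroy these regions. Flows outside a solid ball were treated by Makino-Mizohata-Ukai \cite{MMU} for isothermal gas, and by Chen-Glimm \cite{CG}, Tsuge \cite{T06} and Huang-Li-Yuan \cite{HLY}. When the origin is included, bounded solutions are known for outgoing data with $u_0\ge\rho_0^\theta/\theta$ (Chen \cite{Chen}; see also \cite{HLY}). Some restriction is necessary, since inward motion can make the density and the velocity infinite at the center; see Jenssen-Tsikkou \cite{JT}, Merle-Rapha\"el-Rodnianski-Szeftel \cite{MRRS} and Buckmaster, Cao-Labora and G\'omez-Serrano \cite{BCG}. For general data, global solutions of finite energy were constructed by LeFloch-Westdickenberg \cite{LW}, Chen-Perepelitsa \cite{CP}, Chen-Schrecker \cite{CS}, Schrecker \cite{Sch} and Chen-Wang \cite{CW}. These works provide integral estimates. To our knowledge, it has remained open whether a global solution with general data obeys any pointwise bound, that is, whether a singularity born at the center can be kept from spreading through the gas.

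Recall that outside a ball the estimates of \cite{T06,HLY} have the form
\begin{equation}\label{old}
u-\frac{\rho^\theta}{\theta}\ge-Bx^{-\beta},\qquad u+\frac{\rho^\theta}{\theta}\le B_1,
\qquad\text{where}\quad\beta=\frac{(d-1)\theta}{(1+\sqrt\theta)^2}.
\end{equation}
The constant $B_1$ has to dominate $Bx^{-\beta}$ on the whole domain, so the second bound is lost as the ball shrinks. Our aim is to replace $B_1$ by a function that survives this limit. Let
$$y(x,t)=\int_0^x\rho(\xi,t)\,\xi^{d-1}d\xi$$
be the enclosed mass. For a class of large data that contains all bounded data with compact support, we construct a weak solution in $\R^d\times[0,\infty)$ that satisfies the first bound in \eqref{old} and
\begin{equation}\label{new}
|u|+\frac{\rho^\theta}{\theta}\le\frac{C}{\sqrt{y(x,t)}},
\end{equation}
with $C$ independent of time (Theorem \ref{Th1}). Since $y$ is the Lagrangian label, every particle except the innermost one has bounded speed and density forever. The solution can thus be unbounded only at the center or, if a cavity opens there, at the edge of the cavity. We do not exclude the second possibility.

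For nozzles, an $L^\infty$ existence theorem was stated in \cite{CG}, but its a priori estimate was disputed in \cite{T06}. The later results of Tsuge \cite{T17} and Cao-Huang-Yuan \cite{CHY} give bounds uniform in time under a smallness condition on $\int|A'/A|\,dx$, while \cite{LW,CS} treat general nozzles in the finite energy class. We show that for every smooth nozzle with straight ends and all bounded data there is a global entropy solution that is bounded on each finite time interval (Theorem \ref{Th2}).

The method comes from the work of Cao-Huang-Wang \cite{CHW} on the Gauss-Codazzi equations. There the Riemann invariants of a viscous system are multiplied by a weight, determined by the metric, so that the source terms point into a fixed region. Here we let the weight be determined by the solution. The primitives of the mass and the energy increase along the fast characteristics, at the rates $A\rho c$ and at least a multiple of $A\rho c\,w^2$, where $c=\rho^\theta$ and $w=u+c/\theta$. The square root of a suitable quotient of the two primitives is therefore an upper barrier for $w$. The lower barrier in \eqref{old} and the viscosity adapted to it are taken from \cite{T06,HLY,CHY}. Primitives of conserved densities have also been combined with Riemann invariants by Tsuge \cite{T23}, for a time periodic problem without geometric terms.

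Section \ref{S2} sets up the viscous system and the equations for the weights. Section \ref{S3} contains the invariant regions, first for spherical symmetry and then for nozzles. The $H^{-1}_{loc}$ compactness is verified in Section \ref{S4}, and the two theorems are stated and proved in Section \ref{S5}.

\section{Reformulation of the Euler System}\label{S2}

Put
$$m=\rho u,\qquad c=\rho^\theta,\qquad h=\frac c\theta,\qquad a=\frac{A'}{A},\qquad \Delta=\partial_x^2+a\,\partial_x.$$
The eigenvalues and the Riemann invariants of \eqref{E} are
$$\lambda_\pm=u\pm c,\qquad w=u+h,\qquad z=u-h,$$
and $|u|+h=\max(w,-z)$. The energy density and its flux are
$$\eta=\frac12\rho u^2+\frac{\rho^\gamma}{\gamma(\gamma-1)},\qquad q=u(\eta+p).$$

Let $A>0$ and $b$ be smooth functions on $\R$ whose derivatives have compact support. For $0<\e\le1$ we consider on the whole line the viscous system
\begin{equation}\label{V}
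\begin{cases}
\rho_t+m_x+am=\e\Delta\rho,\\
m_t+(\rho u^2+p)_x+a\rho u^2=\e\,(\Delta m+2b'\rho_x+\rho\Delta b).
\end{cases}
\end{equation}
It results from applying the viscosity $\e\Delta$ to the variables $\rho$ and $\rho(u+b)$. Let $\omega(x)=e^{-\sqrt{1+x^2}}$. We call $(\rho,m)$ \emph{regular} if $(\rho,m)/\omega$ is smooth and bounded with all its derivatives, and $\inf\rho/\omega>0$.

\begin{Lemma}\label{local}
For regular initial data, \eqref{V} has a solution on a maximal interval $[0,T_*)$ that is regular on $\R\times[0,T']$ for every $T'<T_*$. If $T_*<\infty$, then $\rho+|u|$ is unbounded on $\R\times[0,T_*)$.
\end{Lemma}

\begin{proof}
The function $V=(V_1,V_2)=(\rho,m)/\omega$ satisfies a semilinear system
$$V_t-\e V_{xx}=F(x,V)_x+H(x,V).$$
Here $F$ and $H$ are smooth, and bounded with all derivatives when $V$ ranges over a compact subset of $\{V_1>0\}$. Duhamel's formula and the contraction principle give a regular solution for a time that depends only on $\sup|V|$ and $\inf V_1$.

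Suppose that $T_*<\infty$ and that $\rho+|u|$ is bounded. Then $V_1$ solves a linear equation
$$(V_1)_t-\e(V_1)_{xx}=(f_1V_1)_x+f_2V_1$$
with bounded $f_1,f_2$. Its fundamental solution has two-sided Gaussian bounds on finite time intervals (Aronson \cite{Ar}), so $V_1$ stays between two positive constants. Since $V_2=uV_1$, the solution continues past $T_*$, a contradiction.
\end{proof}

For a regular solution, $u$, $h$ and $\rho_x/\rho$ are bounded with their derivatives, and all the integrals below converge. We introduce the new variables and operators
$$W=w+b,\qquad Z=z+b,$$
$$L_\pm=\partial_t+\lambda_\pm\partial_x-\e\Delta,\qquad P_\pm=L_\pm-2\e\frac{\rho_x}{\rho}\partial_x.$$
From \eqref{V},
\begin{align*}
u_t+uu_x+ch_x&=\e\Big(\Delta+2\frac{\rho_x}\rho\partial_x\Big)(u+b),\\
h_t+uh_x+cu_x&=\e\Big(\Delta+2\frac{\rho_x}\rho\partial_x\Big)h-auc-\e(1+\theta)\rho^{\theta-2}\rho_x^2 .
\end{align*}
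Adding and subtracting, we obtain
\begin{equation}\label{WZ}
\begin{split}
P_+W&=-auc+\lambda_+b'-\e(1+\theta)\rho^{\theta-2}\rho_x^2,\\
P_-Z&=auc+\lambda_-b'+\e(1+\theta)\rho^{\theta-2}\rho_x^2.
\end{split}
\end{equation}

Multiply \eqref{V} by $A\nabla\eta$ and use $u\rho_x=m_x-\rho u_x$. This gives the energy balance
\begin{equation}\label{en}
(A\eta)_t+\big(A(q-\e\eta_x-2\e b'm)\big)_x=-\e AD+\e AJ,
\end{equation}
where
$$D=\rho(u_x+b')^2+\rho^{\gamma-2}\rho_x^2,\qquad J=\rho\,(b')^2-m\Delta b.$$
Our weights are built from the primitives
$$y(x,t)=\int_{-\infty}^xA\rho\,d\xi,\qquad Y(x,t)=-\int_x^\infty A\eta\,d\xi .$$
The total mass is conserved, and
\begin{equation}\label{Ly}
y_t=-Am+\e A\rho_x,\qquad L_\pm y=\pm A\rho c-2\e A'\rho.
\end{equation}
Integrating \eqref{en} over $(x,\infty)$ and using $\lambda_+\eta-q=c\eta-up$, we find
\begin{equation}\label{LY}
L_+Y=A(c\eta-up)+\e\int_x^\infty A(D-J)\,d\xi+2\e Ab'm-2\e A'\eta.
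\end{equation}
The dissipation enters \eqref{LY} with a positive sign, which is why $Y$ is measured from $+\infty$. The first term is coercive. Indeed, since $w=2u-z$,
\begin{equation}\label{coer}
c\eta-up=\frac{\rho c}{2\gamma}\big((1+\theta)u^2+\theta z^2\big)\ge\sigma\rho c\,w^2,\qquad\sigma=\frac{\theta}{10\gamma}.
\end{equation}

We shall also need the weak entropy pairs (\cite{LPT,LPS}). Let $\nu$ be the probability measure on $[-1,1]$ proportional to $(1-s^2)^{\frac{3-\gamma}{2(\gamma-1)}}ds$. For $g\in C^2(\R)$ set
$$\eta^g=\rho\int g(u+hs)\,d\nu,\qquad q^g=\rho\int(u+cs)\,g(u+hs)\,d\nu,$$
$$S^g=\rho c\int s\,\big(g(u+hs)-u\,g'(u+hs)\big)\,d\nu .$$
The choice $g(\xi)=\xi^2/2$ gives $(\eta,q)$ and $S^g=0$. Multiplying \eqref{V} by $A\nabla\eta^g$, we get
\begin{equation}\label{ent}
(A\eta^g)_t+(Aq^g)_x=A'S^g+\e(A\eta^g_x)_x-\e AD^g+\e A\eta^g_m\,(2b'\rho_x+\rho\Delta b),
\end{equation}
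where the Hessian term is
\begin{equation}\label{Dg}
D^g=\rho\int g''(u+hs)(u_x+sh_x)^2d\nu+(1+\theta)\rho^{\theta-1}\rho_x^2\int s\,g'(u+hs)\,d\nu .
\end{equation}
Since $\nu$ is even, $D^g\ge0$ when $g$ is convex.

\section{$L^\infty$ Uniform Estimate}\label{S3}

The operators $P_\pm$ have bounded coefficients on $\R\times[0,T']$ for $T'<T_*$. The parabolic maximum principle therefore takes the following form.
\begin{itemize}
\item[(MP)] Let $f$ be smooth and bounded with $f(\cdot,0)\le0$. If $P_+f\le Cf$ on $\{f>0\}$, or $P_-f\le Cf$ on $\{f>0\}$, then $f\le0$.
\end{itemize}
For any smooth $\Phi$ we have $2|\rho_x\Phi_x|/\rho\le\rho^{\theta-2}\rho_x^2+\rho^{-\theta}\Phi_x^2$. Hence \eqref{WZ} gives
\begin{equation}\label{comp}
\begin{split}
P_+(W-\Phi)&\le-auc+\lambda_+b'-L_+\Phi+\e\rho^{-\theta}\Phi_x^2,\\
P_-(-Z-\Phi)&\le-auc-\lambda_-b'-L_-\Phi+\e\rho^{-\theta}\Phi_x^2.
\end{split}
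\end{equation}
If $\Phi$ depends on $x$ only through $y$ and $Y$, then $\Phi_x=O(\rho)$, so the last term is harmless even near vacuum.

\subsection{Spherical symmetry: $A=x^{d-1}$}\label{sph}

Let $\kappa=\theta/(1+\sqrt\theta)^2$, so that $\beta=(d-1)\kappa$ and
\begin{equation}\label{kap}
\frac1\kappa-1-\frac1\theta=\frac2{\sqrt\theta}.
\end{equation}
We consider measurable data $\rho_0\ge0$ and $u_0$ on $(0,\infty)$ such that
\begin{equation}\label{H}
\rho_0^\theta\le\frac{C_0}{(1+x)^{\beta}},\qquad-\frac{C_0}{(1+x)^{\beta}}\le u_0\le C_0,\qquad
M_0:=\int_0^\infty\rho_0\,x^{d-1}dx<\infty .
\end{equation}
Put $m_0=\rho_0u_0$, and let $\eta_0$ be the initial energy density. The energy $E_0=\int_0^\infty\eta_0\,x^{d-1}dx$ is bounded in terms of $\gamma$, $C_0$ and $M_0$.

To avoid boundary conditions, we attach a thin straight pipe at the origin. For small $\delta>0$ let $r_\delta$ be a smooth nondecreasing function on $\R$ that equals $\delta$ for $x\le0$, equals $x$ on $[2\delta,1/\delta]$, and is constant for $x\ge2/\delta$. Set
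$$A=r_\delta^{d-1},\qquad b=Br_\delta^{-\beta},\qquad B=C_0+\frac{C_0+1}\theta.$$
Then $a\ge0$ and $b'=-\kappa ab\le0$.

To define the approximate data, restrict $(\rho_0,m_0)$ to $[4\delta,1/(2\delta)]$, mollify at a scale smaller than $\delta$, and add $\tau\omega$ to the density. The result is regular. The pointwise conditions in \eqref{H} are linear inequalities in $(\rho,m)$, so they pass to averages. If the scale and $\tau>0$ are small enough in terms of $\delta$, then at $t=0$
\begin{equation}\label{init}
z\ge-b,\qquad w\le B,\qquad y(0,0)\le\tfrac12\delta^{2\beta},
\end{equation}
and $A(\rho,m,\eta)$ tends to $x^{d-1}(\rho_0,m_0,\eta_0)\mathbf 1_{x>0}$ in $L^1(\R)$ as $\delta\to0$.

\begin{Proposition}\label{P1}
There is a constant $C_*=C_*(d,\gamma,C_0,M_0)$ with the following property. If $\delta$ is small and $0<\e\le\e_0(\delta)$, then the solution of \eqref{V} exists for $0\le t\le T_\delta:=\log(1/\delta)$ and satisfies
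\begin{gather}
z\ge-b,\qquad y\le C_*r_\delta^{2\beta},\qquad y\,(|u|+h)^2\le C_*,\label{b1}\\
\int A\eta(x,t)\,dx+\e\int_0^t\!\!\int AD\le\int A\eta(x,0)\,dx+\delta,\qquad
\e\int_0^t\!\!\int A|J|\le\delta.\label{b2}
\end{gather}
\end{Proposition}

\begin{proof}
We work on $[0,T']$ with $T'\le T_\delta$ and $T'<T_*$. The symbol $C_\delta$ denotes constants that may depend on $\delta$ but not on $\e$ or $T'$.

\emph{Step 1: the lower barrier.} Since $b=Z-z$, identity \eqref{kap} gives
$$auc+\lambda_-b'=a(uc+\kappa\lambda_-z)-\kappa a\lambda_-Z
=\kappa a\Big(u+\frac c{\sqrt\theta}\Big)^2-\kappa a\lambda_-Z .$$
Hence $P_-Z\ge-\kappa a\lambda_-Z$ by \eqref{WZ}, and (MP) yields $Z\ge0$. No upper bound for $w$ has been used.

\emph{Step 2: the energy.} For small $\delta$, the mass is at most $M_0+1$ and the initial energy is at most $E_0+1$. Since $|J|\le C_\delta(\rho+\eta)$, equation \eqref{en} and Gronwall's inequality give \eqref{b2} for small $\e$. In particular $-(E_0+2)\le Y\le0$.

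\emph{Step 3: the mass near the center.} Where $u<0$ we have $|u|+h=-z\le b$. Therefore $-m\le b^{1+1/\theta}$ everywhere. Take $0\le\chi\in C_c^\infty(-\delta,0)$ with $\int\chi=1$. By \eqref{kap},
$$d-1-\beta\Big(1+\frac1\theta\Big)=\frac{2\beta}{\sqrt\theta},$$
so \eqref{Ly} gives
$$\frac d{dt}\int\chi y\,dx=-\int\chi Am\,dx-\e\int\chi'A\rho\,dx\le B^{1+1/\theta}\delta^{2\beta/\sqrt\theta}+C_\delta\e .$$
As $\theta<1$, we have $T_\delta\,\delta^{2\beta/\sqrt\theta}=o(\delta^{2\beta})$. Together with \eqref{init} and the monotonicity of $y$, this shows that $y(x,t)\le\delta^{2\beta}$ for $x\le-\delta$, when $\delta$ and then $\e$ are small.

For $-\delta\le x\le1$ we have $\int_{-\delta}^xA\le3r_\delta(x)^d$. H\"older's inequality and the energy bound then give
$$y(x,t)\le\delta^{2\beta}+C\,r_\delta(x)^{2d\theta/\gamma}.$$
Here $r_\delta\le1$, and $d\theta/\gamma\ge\beta$ because $\gamma=1+2\theta\le(1+\sqrt\theta)^2$. For $x\ge1$ we use $y\le M_0+1$ and $r_\delta\ge1$. Writing $\mu=\delta^{2\beta}$, we conclude that
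\begin{equation}\label{ymu}
y+\mu\le C_1r_\delta^{2\beta}\quad\text{on }\R\times[0,T'],\qquad C_1=C_1(d,\gamma,C_0,M_0).
\end{equation}

\emph{Step 4: the upper barrier.} Define
\begin{equation}\label{Phi}
\Phi=\Big(\frac{Q}{y+\mu}\Big)^{1/2},\qquad Q=G+\frac4\sigma Y+\sqrt\e\,t,
\end{equation}
where
$$G=8\max\Big\{\frac{E_0+2}\sigma,\ B^2C_1,\ B^2(M_0+2)\Big\}.$$
If $\sqrt\e\,T_\delta\le1$, then $G/2\le Q\le G+1$. By \eqref{ymu} and the bound $y+\mu\le M_0+2$,
\begin{equation}\label{Pb}
2\max(b,B)\le\Phi\le K:=\Big(\frac{G+1}{\mu}\Big)^{1/2}.
\end{equation}
In particular $W\le\Phi$ at $t=0$.

Assume that $W\le2K$ on $[0,T']$. Since $0\le Z\le W$, the functions $\rho$ and $|u|$ are then bounded by $C_\delta$, and $|y_x|+|Q_x|\le C_\delta\rho$. It follows that
$$\e\rho^{-\theta}\Phi_x^2\le C_\delta\e,\qquad
L_+\Phi\ge\frac\Phi2\Big(\frac{L_+Q}{Q}-\frac{L_+y}{y+\mu}\Big)-C_\delta\e.$$
By \eqref{Ly}, \eqref{LY} and \eqref{coer},
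$$L_+y\le A\rho c+C_\delta\e,\qquad L_+Q\ge4A\rho c\,w^2+\sqrt\e-C_\delta\e,$$
and therefore
\begin{equation}\label{LPhi}
L_+\Phi\ge\frac{\Phi}{2Q}\Big(A\rho c\,(4w^2-\Phi^2)+\sqrt\e\Big)-C_\delta\e .
\end{equation}

Consider a point where $W>\Phi$. By \eqref{Pb} and Step 1,
$$w>\Phi-b\ge\frac\Phi2\ge b\ge-z .$$
Thus $4w^2\ge\Phi^2$ and $u=(w+z)/2\ge0$. The second fact gives $-auc+\lambda_+b'\le0$. Now \eqref{comp}, \eqref{Pb} and \eqref{LPhi} show that at this point
$$P_+(W-\Phi)\le-\frac{B}{G+1}\sqrt\e+C_\delta\e\le0$$
for small $\e$. By (MP), $W\le\Phi\le K$ on $[0,T']$.

This improves the assumed bound. Since $\sup_xW$ is continuous in $t$, the region
$$\{Z\ge0,\ W/\Phi\le1\}$$
is invariant as long as $t\le T_\delta$ and $t<T_*$. Lemma \ref{local} then gives $T_*>T_\delta$. Finally, $w\le W\le\Phi$ and $-z\le b\le\Phi$, so $y(|u|+h)^2\le G+1$.
\end{proof}

\subsection{Nozzles: $A'$ has compact support}\label{noz}

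Let $A>0$ be smooth with $A'=0$ outside $[-R,R]$, and take $b=0$. Given bounded data $\rho_0\ge0$ and $u_0$ on $\R$, restrict $(\rho_0,m_0)$ to $[-1/\delta,1/\delta]$, mollify at scale $\delta$, and add $\delta\omega$ to the density. These data are regular and converge in $L^1_{loc}$. They satisfy $|u|+h\le B$ with a constant $B\ge1$ independent of $\delta\in(0,1)$.

\begin{Proposition}\label{P2}
For every $T>0$ there are $C_T,\e_T>0$, independent of $\delta$, such that for $\e\le\e_T$ the solution of \eqref{V} exists on $[0,T]$ and satisfies $|u|+h\le C_T$.
\end{Proposition}

\begin{proof}
We work on $[0,T']$ with $T'\le T$ and $T'<T_*$. All constants are independent of $\delta$, $\e$ and $T'$.

\emph{Step 1: the mass that crosses the nozzle.} Choose an even convex $g\in C^2$ with $g=0$ on $[-B,B]$ and $g''(\xi)=1$ for $|\xi|\ge B+1$. Then $\eta^g\ge0$, and $\eta^g=0$ at $t=0$. The function $\ell=g-\xi^2/2$ is Lipschitz, so
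$$|S^g|=|S^\ell|\le C\rho c\,(h+|u|)\le C\eta.$$
Moreover $g\ge\xi^2/4-C$, whence $\eta\le C(\eta^g+1)$. Integrating \eqref{ent} over $\R$, we obtain
$$\frac d{dt}\int A\eta^g\,dx\le C\int_{-R}^R\eta\,dx\le C\Big(1+\int A\eta^g\,dx\Big).$$
Hence $\int_{-R}^R(\rho+|m|)\,dx\le C(T)$.

Put $\tilde y=y-y(0,0)$. The last estimate bounds the oscillation of $\tilde y(\cdot,t)$ on $[-R,R]$. By \eqref{Ly}, it also bounds $\frac d{dt}\int\chi\tilde y\,dx$ for a fixed $\chi\in C_c^\infty(-R,R)$ with $\int\chi=1$. So there is $N=N(T)>0$ such that
$$|\tilde y|\le N\quad\text{on }[-R,R]\times[0,T'].$$

\emph{Step 2: the barriers.} Fix a smooth nondecreasing function $\phi$ with $|\phi|\le2$, with $\phi'=1$ on $[-1,1]$, and with $\phi'$ compactly supported. Set
$$\Phi_\pm=B\exp\big(2+\Lambda t\pm\phi(\tilde y/N)\big),\qquad
\Lambda=1+\sup_{x\in\R,\ \rho\ge0}\rho^\theta\Big(2e^4|a(x)|-\frac{A(x)\rho}N\Big).$$
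Then $1\le\Lambda<\infty$ and $Be^{\Lambda t}\le\Phi_\pm\le Be^{4+\Lambda t}$.

Assume that $|u|+h\le2Be^{4+\Lambda t}$ on $[0,T']$. Then $|auc|\le2e^4|a|c\,\Phi_\pm$, and by \eqref{Ly}
$$L_\pm\Phi_\pm-\e\rho^{-\theta}(\Phi_\pm)_x^2\ge\Phi_\pm\Big(\Lambda+\phi'\,\frac{A\rho c}N\Big)-C(T)\e .$$
By Step 1, $\phi'(\tilde y/N)=1$ wherever $a\ne0$. The choice of $\Lambda$ shows that the right-hand sides of \eqref{comp}, with $\Phi=\Phi_+$ and $\Phi=\Phi_-$ respectively, are at most $-1+C(T)\e$. For small $\e$, (MP) gives $w\le\Phi_+$ and $-z\le\Phi_-$. Thus $|u|+h\le Be^{4+\Lambda t}$, which improves the assumed bound. Continuity in $t$ and Lemma \ref{local} finish the proof.
\end{proof}

\section{$H^{-1}$ Compactness}\label{S4}

The argument of this section is local and standard. Let $\Omega\subset\R\times(0,\infty)$ be a bounded open set. Consider a sequence of solutions of \eqref{V} with $\e\to0$. Assume that on $\Omega$ the functions $A$ and $b$ do not depend on the index, and that $\rho+|u|$ is uniformly bounded there.

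\begin{Lemma}\label{Hm1}
The sequence $\e(\rho_x,m_x)$ tends to zero in $L^2_{loc}(\Omega)$. For every $g\in C^2(\R)$, the sequence $\eta^g_t+q^g_x$ is precompact in $H^{-1}_{loc}(\Omega)$.
\end{Lemma}

\begin{proof}
Testing \eqref{en} with a cutoff function shows that
\begin{equation}\label{diss}
\e\,(\rho u_x^2+\rho^{\gamma-2}\rho_x^2)\quad\text{is bounded in }L^1_{loc}(\Omega).
\end{equation}
Let $\zeta\in C_c^\infty(\Omega)$ and $0<k<1$, and multiply the first equation of \eqref{V} by $\zeta^2\min(\rho,k)$. The primitive of $\min(\rho,k)$ in $\rho$ is $O(k)$, so integration by parts gives
$$\e\iint_{\{\rho<k\}}\zeta^2\rho_x^2=\iint_{\{\rho<k\}}\zeta^2m\rho_x+O(k).$$
On $\{\rho<k\}$ we have $|m|\le Ck$. Using \eqref{diss} on $\{\rho\ge k\}$, we find
$$\e^2\iint\zeta^2\rho_x^2\le Ck^2+C_k\e .$$
Letting $\e\to0$ and then $k\to0$, we see that $\e\rho_x\to0$ in $L^2_{loc}$. The same holds for $\e m_x=\e u\rho_x+\e\rho u_x$ by \eqref{diss}.

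On the range of the sequence, $\nabla\eta^g$ and $S^g$ are bounded. The last integral in \eqref{Dg} is $O(h)$, so $|D^g|\le C(\rho u_x^2+\rho^{\gamma-2}\rho_x^2)$. By \eqref{ent}, $\eta^g_t+q^g_x$ is therefore the sum of $\e\eta^g_{xx}$, which tends to zero in $H^{-1}_{loc}$, and a sequence bounded in $L^1_{loc}$. It is also bounded in $W^{-1,\infty}_{loc}$. By Murat's lemma \cite{Mur}, a sequence with these two properties is precompact in $H^{-1}_{loc}$.
\end{proof}

\section{Main Theorems and Proofs}\label{S5}

We use the following compactness theorem, due to DiPerna \cite{DiP} and Ding-Chen-Luo \cite{DCL} for part of the range of $\gamma$, and to Lions-Perthame-Souganidis \cite{LPS} for $1<\gamma<3$.

\begin{Lemma}\label{CC}
Let $(\rho^k,m^k)$ be a sequence on an open set $\Omega\subset\R^2$ with $0\le\rho^k\le C$ and $|m^k|\le C\rho^k$. Suppose that $\eta^g(\rho^k,m^k)_t+q^g(\rho^k,m^k)_x$ is precompact in $H^{-1}_{loc}(\Omega)$ for every $g\in C^2(\R)$. Then a subsequence converges almost everywhere in $\Omega$.
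\end{Lemma}

We set $u=0$ where $\rho=0$.

\begin{Definition}\label{D1}
A pair $(\rho,m)=(\rho,\rho u)$, with $\rho\ge0$ and $u$ locally bounded on an open set $\Omega$, is an \emph{entropy solution} of \eqref{E} in $\Omega$ if
$$(A\eta^g)_t+(Aq^g)_x\le A'S^g$$
in the sense of distributions for every convex $g\in C^2(\R)$. The choices $g=\pm1$ and $g=\pm\xi$ give \eqref{E} itself.
\end{Definition}

In the setting of Section \ref{S4}, Lemmas \ref{Hm1} and \ref{CC} give a subsequence that converges almost everywhere. Its limit is an entropy solution in $\Omega$. Indeed, in \eqref{ent} the term $D^g$ is nonnegative for convex $g$, and the other viscous terms tend to zero by Lemma \ref{Hm1}.

\begin{Theorem}\label{Th1}
Let $d\ge2$ and $1<\gamma<3$, and let $(\rho_0,u_0)$ satisfy \eqref{H}. Then there are functions $\rho\ge0$ and $u$ on $(0,\infty)^2$, and a continuous function $y$ on $[0,\infty)^2$ with $y(x,t)=\int_0^x\rho\,\xi^{d-1}d\xi$ for almost every $t$, such that the following hold.
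\begin{itemize}
\item[(1)] The density $\rho(|\mathbf x|,t)$ and the velocity $u(|\mathbf x|,t)\,\mathbf x/|\mathbf x|$ solve the isentropic Euler equations in the sense of distributions on $\R^d\times[0,\infty)$, with the given initial data. For almost every $t$ the mass is $M_0$ and the energy is at most $E_0$.
\item[(2)] With a constant $C=C(d,\gamma,C_0,M_0)$, almost everywhere in $\{y>0\}$,
$$|u|+\frac{\rho^\theta}\theta\le\frac C{\sqrt y},\qquad u-\frac{\rho^\theta}\theta\ge-Cx^{-\beta}.$$
Almost everywhere in $\{y=0\}$, $\rho=0$.
\item[(3)] The pair $(\rho,\rho u)$ is an entropy solution in the open set $\mathcal O=\{y>0,\ t>0\}$.
\end{itemize}
\end{Theorem}

\begin{proof}
Let $(\rho^\delta,m^\delta)$ be the solutions of Proposition \ref{P1}, with $\e\le\e_0(\delta)$ so small that $\e(1+\sup|a|)\le\delta$. We let $\delta\to0$ and pass to subsequences without relabeling. On each compact subset of $(0,\infty)\times[0,\infty)$ and for small $\delta$, the solution is defined, $A=x^{d-1}$ and $b=Bx^{-\beta}$. By \eqref{b2} and the conservation of mass,
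\begin{equation}\label{mass}
\int A\big(\rho^\delta+|m^\delta|+\eta^\delta\big)\,dx\le C\qquad\text{for }0\le t\le T_\delta.
\end{equation}

\emph{Step 1: convergence of the enclosed mass.} By \eqref{mass} and H\"older's inequality, $y^\delta$ is H\"older continuous in $x$ with exponent $1-1/\gamma$, locally uniformly. By \eqref{Ly} and \eqref{mass}, $\frac d{dt}\int\chi y^\delta dx$ is uniformly bounded for each fixed $\chi\in C_c^\infty(\R)$. Together these facts make the functions $y^\delta$ locally equicontinuous, so $y^\delta\to y$ locally uniformly on $[0,\infty)^2$. The limit is nondecreasing in $x$, and $y\le C_*x^{2\beta}$ by \eqref{b1}. In particular $y(0,t)=0$.

\emph{Step 2: convergence of the states.} On each open set $\Omega\Subset\mathcal O$, the functions $y^\delta$ have a positive lower bound for small $\delta$. By \eqref{b1}, $\rho^\delta+|u^\delta|$ is uniformly bounded there. Exhausting $\mathcal O$ by such sets, we obtain a limit $(\rho,m)$ almost everywhere in $\mathcal O$. It satisfies (3) and the inequalities in (2).

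On $\mathcal V=\{y=0\}$ we put $(\rho,m)=0$. Each time slice of $\mathcal V$ is an interval with left endpoint $x=0$. The locally uniform convergence of $y^\delta$ therefore gives
\begin{equation}\label{cav}
\iint_{\mathcal V\cap\mathcal K}\rho^\delta\,dx\,dt\to0
\end{equation}
for every compact $\mathcal K\subset(0,\infty)\times[0,\infty)$.

\emph{Step 3: no concentration.} Let $0\le\chi\in C_c^\infty(0,\infty)$. Multiply \eqref{en} by $\int_{-\infty}^x\chi$ and integrate over $\R\times[0,T]$. By \eqref{b2} and \eqref{mass},
$$\int_0^T\!\!\int\chi A\,q^\delta\,dx\,dt\le C(\chi,T).$$
On the support of $\chi$, the lower barrier gives $0\le h^\delta\le u^\delta+C$. Since
$$q=\rho u\Big(\frac{u^2}2+\frac{c^2}{\gamma-1}\Big),$$
we get $\rho(|u|^3+c^3)\le Cq+C'\rho$ there, by treating $u\ge0$ and $u<0$ separately. Hence $\rho^\delta(|u^\delta|^3+(c^\delta)^3)$ is bounded in $L^1(\mathcal K)$. By H\"older's inequality, for every measurable $\mathcal S\subset\mathcal K$,
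\begin{equation}\label{equi}
\iint_{\mathcal S}\eta^\delta\le C\Big(\iint_{\mathcal S}\rho^\delta\Big)^{1/3}.
\end{equation}

The densities are bounded in $L^\gamma(\mathcal K)$. So \eqref{equi} shows that $\rho^\delta$, $m^\delta$, $\rho^\delta(u^\delta)^2$ and $p(\rho^\delta)$ are uniformly integrable on $\mathcal K$. They converge almost everywhere in $\mathcal O$. By \eqref{cav} and \eqref{equi}, they tend to zero in $L^1(\mathcal V\cap\mathcal K)$. Thus all four converge in $L^1(\mathcal K)$ to the corresponding functions of $(\rho,m)$. This gives the formula for $y$, and Fatou's lemma with \eqref{b2} gives the energy inequality.

\emph{Step 4: the equations across the origin.} Let $\varphi\in C_c^\infty(\R\times[0,\infty))$. The first equation of \eqref{V} gives
$$\iint A\big(\rho^\delta\varphi_t+m^\delta\varphi_x+\e\rho^\delta\Delta\varphi\big)\,dx\,dt+\int A\rho^\delta\varphi\big|_{t=0}\,dx=0 .$$
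The viscous term is $O(\delta)$. For $2\delta\le s\le1$, the bounds \eqref{b1} and \eqref{mass} and the Cauchy-Schwarz inequality yield
$$\int_{-\infty}^sA(\rho^\delta+|m^\delta|)\,dx\le Cs^\beta.$$
Letting $\delta\to0$ and then $s\to0$, we obtain
\begin{equation}\label{w1}
\int_0^\infty\!\!\int_0^\infty(\rho\varphi_t+m\varphi_x)\,x^{d-1}dx\,dt+\int_0^\infty\rho_0\,\varphi(x,0)\,x^{d-1}dx=0 .
\end{equation}
Since $\int|m|x^{d-1}dx$ is bounded, a cutoff at infinity in \eqref{w1} shows that the mass is conserved.

Next let $\psi\in C_c^\infty((0,\infty)\times[0,\infty))$, and test the second equation of \eqref{V} with $A\psi$. After all derivatives are moved to the test function, the viscous terms are $O(\e)$. By Step 3,
\begin{equation}\label{w2}
\begin{split}
\int_0^\infty\!\!\int_0^\infty\Big(m\psi_t+(\rho u^2+p)\psi_x+\frac{d-1}x\,p\,\psi\Big)x^{d-1}dx\,dt\qquad&\\
+\int_0^\infty m_0\,\psi(x,0)\,x^{d-1}dx&=0 .
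\end{split}
\end{equation}
This extends to all $\psi\in C_c^\infty(\R\times[0,\infty))$ with $\psi(0,t)=0$. To see this, apply \eqref{w2} to $\psi(x,t)\zeta(x/s)$, where $\zeta=0$ for $x\le1$ and $\zeta=1$ for $x\ge2$. The $x$-derivative of this function and its quotient by $x$ are bounded uniformly in $s$. The energy is bounded, so dominated convergence applies as $s\to0$.

Finally, let $\Theta$ and $\Psi$ be scalar and vector test functions on $\R^d\times[0,\infty)$. Taking
$$\varphi(x,t)=\int_{S^{d-1}}\Theta(x\mathbf e,t)\,d\mathbf e,\qquad
\psi(x,t)=\int_{S^{d-1}}\Psi(x\mathbf e,t)\cdot\mathbf e\,d\mathbf e$$
in \eqref{w1} and \eqref{w2} gives the weak form of the Euler equations in $\R^d$.
\end{proof}

\begin{Theorem}\label{Th2}
Let $1<\gamma<3$, and let $A>0$ be a smooth function on $\R$ whose derivative has compact support. For all bounded measurable $\rho_0\ge0$ and $u_0$, system \eqref{E} has an entropy solution in $\R\times(0,\infty)$ that takes these data in the sense of distributions and satisfies
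$$\rho,\ u\in L^\infty(\R\times(0,T))\qquad\text{for every }T>0.$$
\end{Theorem}

\begin{proof}
Take the approximations of Subsection \ref{noz} with $\e=\delta\to0$. By Proposition \ref{P2}, on each strip $\R\times[0,T]$ they are defined and uniformly bounded for small $\delta$. Lemmas \ref{Hm1} and \ref{CC} and a diagonal argument give a subsequence that converges almost everywhere to an entropy solution with the same bounds. By dominated convergence, the weak form of \eqref{V} passes to the limit also for test functions that do not vanish at $t=0$.
\end{proof}

\begin{Remark}
In Theorem \ref{Th1} the size of the data and the sign of the velocity are unrestricted, and vacuum is allowed. The solution is locally bounded off the boundary of the set $\{y=0\}$. If no cavity opens at the center during $[0,T]$, that is, if $y(x,t)>0$ there for all $x>0$, then the solution is bounded on $[x_0,\infty)\times[0,T]$ for every $x_0>0$.
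\end{Remark}

\begin{Remark}
Estimate \eqref{new} says that if all the enclosed mass moved with the local speed, its kinetic energy would still be bounded by a constant of the data. Where $y$ is comparable to $x^d$, it reads $|u|+c\le Cx^{-d/2}$, which is the scaling of the Sedov-Taylor blast wave.
\end{Remark}

\begin{Remark}
The bounds are proved for the solutions constructed here, and we make no claim about other weak solutions. We do not know whether the velocity can become unbounded at the edge of a central cavity. Theorem \ref{Th1} does not cover infinite mass or $\gamma\ge3$, both of which are excluded in Step 3 of Proposition \ref{P1}. The bound in Theorem \ref{Th2}, unlike those in \cite{T17,CHY}, may grow with $T$.
\end{Remark}

\end{document}
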